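\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zt}{\Z[t^{\pm1}]}
\newcommand{\Qt}{\Q[t^{\pm1}]}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title{Two-loop polynomials of knots with a prescribed Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which polynomials occur as the 2--loop polynomial $\Theta$ of a knot with a given Alexander polynomial $\Delta$. We show that $\Delta(t)$ always divides $2\,\Theta(t,t,t^{-2})+\Delta(t^2)\,\Theta(t,t^{-1},1)$. For every $\Delta$, this congruence, the known symmetries and the equality $\Theta(1,1,1)=0$ form a complete set of linear constraints for knots in $S^3$. If no three roots of $\Delta$ have product $1$, they characterize the 2--loop polynomials up to an explicit integer factor. If some three roots on the unit circle have product $1$, we find a further constraint, which is not linear.
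\end{abstract}

\tableofcontents

\section{Introduction}

Seifert \cite{Sei} proved that the Alexander polynomials of knots are exactly the $\Delta\in\Zt$ with $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$. In the loop expansion of the Kontsevich integral, the Alexander polynomial accounts for the diagrams with one loop, so Seifert's theorem describes all the values of the 1--loop part. Describing the values of the whole integral is among the problems collected by Ohtsuki \cite[Section 3]{Oht1}. This paper deals with the next part of the expansion.

Rozansky \cite{Roz} conjectured that each part with at least two loops is rational, with denominators given by $\Delta$. Kricker \cite{Kri} proved this, and Garoufalidis and Kricker \cite{GK} turned his construction into an invariant. With two loops, the numerator is a Laurent polynomial $\Theta_K(t_1,t_2,t_3)$, where $t_1t_2t_3=1$, called the \emph{2--loop polynomial}. Ohtsuki \cite{Oht2} bounded its degree in terms of the genus. Bar-Natan and van der Veen \cite{BV} introduced a quickly computable invariant which they conjectured to coincide with it.

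The polynomial $\Theta_K$ is invariant under the permutations of the variables and under their simultaneous inversion, and it vanishes at $(1,1,1)$ for knots in $S^3$. These conditions do not involve $\Delta$.

\begin{question}\label{qu}
Which polynomials are 2--loop polynomials of knots with a given Alexander polynomial $\Delta$? In particular, which linear relations do they satisfy?
\end{question}

For $\Delta=1$, the work of Garoufalidis and Rozansky \cite{GR} on null claspers shows that there is no further linear relation. For a general Blanchfield module, Moussard \cite{Mou2} expressed the variations of the Kricker invariant under null surgeries through a map which glues the legs of diagrams colored by the module. She proved that this map is onto, in a given degree, when the module is a direct sum of sufficiently many copies of one module. On the other hand, Audoux and Moussard \cite{AM} showed that it is not onto in degree 2 when the Alexander module has dimension 2. Yamaguchi \cite{Yam} studied the space spanned by the $n$--loop invariants of the knots with a given Alexander polynomial and bounded genus.

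We show that every knot satisfies
\begin{equation}\label{eqmain}
2\,\Theta_K(t,t,t^{-2})+\Delta_K(t^2)\,\Theta_K(t,t^{-1},1)\equiv0 \pmod{\Delta_K(t)},
\end{equation}
and that there is no other linear relation, whatever the Alexander polynomial. This settles the second part of Question \ref{qu}. For the first part, we obtain a converse to \eqref{eqmain} up to an explicit integer factor, provided that no three roots of $\Delta$ have product $1$. We also show that this hypothesis cannot be removed. We do not determine the exact set of values: the integer factor is not optimal, and for the remaining $\Delta$ we obtain only the linear span and a sign condition.

\paragraph{Notations.}
Alexander polynomials are normalized as in Seifert's theorem. The sign $\equiv$ between elements of $\Qt$ means congruence modulo $\Delta(t)$. A bar denotes the inversion of all the variables. We set $s=t+t^{-1}$ and $d(t)=t-t^{-1}$.

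\paragraph{Plan of the paper.}
Section \ref{secresults} contains the definitions, the statements, and the two facts on the Kricker invariant that we use. In Section \ref{seccongruence}, we compute the contraction of two tripods and deduce \eqref{eqmain}. In Section \ref{secclaspers}, we realize such contractions by surgeries which preserve $S^3$. The converse statements are proved in Section \ref{secconverse}, and the sign condition in Section \ref{secsign}.

\section{Statement of the results}\label{secresults}

\subsection{The 2--loop polynomial}

Set $S=\Q[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]/(t_1t_2t_3-1)$. Let $\Gamma$ be the group of order 12 generated by the permutations of the $t_i$ and by their simultaneous inversion. For $P\in S$, set
$$P^\sharp(t)=P(t,t,t^{-2}),\qquad P^\flat(t)=P(t,t^{-1},1).$$

Let $K$ be a knot in an integral homology sphere, with Alexander polynomial $\Delta$. The part $Z_2(K)$ of the Kricker invariant with two vertices is a linear combination of trivalent graphs with two vertices. The vertices carry cyclic orders, and the edges are oriented and labelled by $\frac1\Delta\Qt$. The graphs are considered up to the AS, IHX, linearity, orientation reversal and holonomy relations \cite{GK}.

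We evaluate such a graph $D$ with the leading part of the $\mathfrak{gl}_N$ weight system. Write $t_1=x_2/x_3$, $t_2=x_3/x_1$ and $t_3=x_1/x_2$. Keep or reverse the cyclic order at each vertex, and thicken $D$ to an oriented surface. Retain the choices which give three boundary components, and number these components by $1,2,3$ in the six possible ways. An edge labelled by $f$, with the component $i$ on its left and the component $j$ on its right, contributes $f(x_i/x_j)$. Multiply the three contributions, with a sign $-1$ for each reversed vertex, and let $w(D)$ be the sum over all the choices. The map $w$ respects the relations. For the planar theta graph, with edges oriented from one vertex to the other and labelled by $f_1,f_2,f_3$, it gives
\begin{equation}\label{eqtheta}
\sum_{\sigma\in\mathfrak S_3}\ \sum_{\eta=\pm1}f_1(t_{\sigma(1)}^\eta)\,f_2(t_{\sigma(2)}^\eta)\,f_3(t_{\sigma(3)}^\eta).
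\end{equation}
The \emph{2--loop polynomial} of $K$, normalized as in \cite{Oht2}, is
$$\Theta_K=\Delta(t_1)\Delta(t_2)\Delta(t_3)\,w(Z_2(K))\in S^\Gamma.$$
At $t=1$, the Kricker invariant reduces to the LMO invariant of the ambient manifold. Hence $\Theta_K(1,1,1)=0$ if $K\subset S^3$.

\subsection{Linear relations}

\begin{theorem}\label{thcong}
For any knot $K$ in an integral homology sphere, $\Delta_K(t)$ divides $2\,\Theta_K^\sharp(t)+\Delta_K(t^2)\,\Theta_K^\flat(t)$ in $\Qt$.
\end{theorem}

For instance, the 2--loop polynomial of a trefoil is proportional to
$$P=\sum_i(t_i^2+t_i^{-2})-\sum_{i\neq j}t_it_j^{-1},$$
see \cite{Roz}. At the root $t=e^{i\pi/3}$ of $\Delta$, we have $P^\sharp=P^\flat=-1$ and $\Delta(t^2)=-2$.

For an Alexander polynomial $\Delta$, set
$$\V_\Delta=\left\{P\in S^\Gamma\ \middle|\ P(1,1,1)=0,\quad 2P^\sharp+\Delta(t^2)P^\flat\equiv0\right\}.$$
Thus $\V_\Delta$ contains the 2--loop polynomials of all the knots in $S^3$ with Alexander polynomial $\Delta$.

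\begin{definition}
A knot in $S^3$ is \emph{$\Delta$--principal} if its integral Alexander module is $\Zt/(\Delta)$, with a generator $\gamma$ whose Blanchfield pairing is $\bl(\gamma,\gamma)=1/\Delta$.
\end{definition}

Such knots exist for every $\Delta$. Indeed, $\Delta$ is the Alexander polynomial of a knot of unknotting number at most one \cite{Kon,Sak}. The Blanchfield form of this knot is presented by the $1\times1$ matrix $(\pm\Delta)$, see \cite{BF}, and taking the mirror image changes the sign.

\begin{theorem}\label{thspan}
For every Alexander polynomial $\Delta$, the differences $\Theta_K-\Theta_{K'}$, where $K$ and $K'$ are $\Delta$--principal knots, span the vector space $\V_\Delta$.
\end{theorem}

Hence every affine relation satisfied by the 2--loop polynomials of all the knots in $S^3$ with Alexander polynomial $\Delta$ follows from the definition of $\V_\Delta$.

\subsection{Realization}

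We say that $\Delta$ is \emph{resonant} if it has complex roots $\alpha_1,\alpha_2,\alpha_3$, not necessarily distinct, with $\alpha_1\alpha_2\alpha_3=1$. Let $S_\Z\subset S$ be the ring of the polynomials with integer coefficients. If $\Delta$ is not resonant, the Nullstellensatz shows that the ideal $(\Delta(t_1),\Delta(t_2),\Delta(t_3))$ of $S_\Z$ contains a positive integer. Let $\nu$ be the least one.

\begin{theorem}\label{threal}
Assume that $\Delta$ is not resonant, and set $N=192\,\nu\,|\Delta(-1)|$. Let $K$ be a $\Delta$--principal knot and let $P\in\V_\Delta\cap S_\Z$. Then $\Theta_K+NP$ is the 2--loop polynomial of a $\Delta$--principal knot.
\end{theorem}

\begin{corollary}
Assume that $\Delta$ is not resonant. Let $K$ be a $\Delta$--principal knot and let $P\in S$. The following are equivalent:
\begin{itemize}
\item $P\in\V_\Delta$,
\item for some integer $n\geq1$, there is a knot in $S^3$ with Alexander polynomial $\Delta$ and 2--loop polynomial $\Theta_K+nP$.
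\end{itemize}
\end{corollary}

In the resonant case, a constraint of another kind appears. Note that the elements of $S^\Gamma$ take real values when all the variables have modulus one.

\begin{theorem}\label{thsign}
Let $K$ be a knot in an integral homology sphere. One can assign a sign $\eps(\alpha)=\eps(\alpha^{-1})$ to each root $\alpha$ of $\Delta_K$ of modulus one so that
$$\eps(\alpha_1)\,\eps(\alpha_2)\,\eps(\alpha_3)\,\Theta_K(\alpha_1,\alpha_2,\alpha_3)\geq0$$
for all such roots with $\alpha_1\alpha_2\alpha_3=1$.
\end{theorem}

\begin{corollary}\label{corfail}
Let $\Delta$ be the symmetrized 35th cyclotomic polynomial. The conclusion of Theorem \ref{threal} fails for every $\Delta$--principal knot $K$ and every integer $N\geq1$.
\end{corollary}

\subsection{Two properties of the Kricker invariant}

The first property is the definition of the invariant as a formal Gaussian integral, read in degree 2. A \emph{leg} of a uni-trivalent diagram is an edge adjacent to a univalent vertex. A \emph{tripod} is a trivalent vertex with three legs.

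\begin{theorem}[\cite{Kri,GK}]\label{thgauss}
Let $K$ be a knot in an integral homology sphere. There is a hermitian matrix $W$ over $\Zt$, with $\det W=\pm\Delta_K$, such that $Z_2(K)$ is obtained as follows. There are finite rational combinations $R_1$ and $R_2$ of connected uni-trivalent diagrams, with one and two trivalent vertices respectively. Their legs are colored by the indices of $W$, and their edges are labelled by Laurent polynomials. Then $Z_2(K)$ is the sum of all the ways of gluing in pairs the legs of $\frac12R_1\sqcup R_1+R_2$, where gluing a leg of color $i$ to a leg of color $j$ inserts the entry $G_{ij}$ of $G=-W^{-1}$.
\end{theorem}

The signature correction is a multiple of the theta graph with trivial labels, and we have included it in $R_2$.

The second property concerns surgeries on Y--graphs, for which we refer to \cite{GGP}. A Y--graph in the exterior of $K$ is \emph{null} if its three leaves have linking number zero with $K$. It then lifts to the infinite cyclic covering of the exterior. Surgery on a null Y--graph preserves the integral Alexander module and the Blanchfield form \cite{GR,Mou1}. We write $K_Y$ for the result of the surgery on $Y$.

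\begin{theorem}[\cite{GK}; see also {\cite[Section 4]{Mou2}}]\label{thsplit}
Let $Y$ and $Y'$ be disjoint null Y--graphs, with chosen lifts. Consider two tripods whose legs correspond to the leaves of $Y$ and $Y'$. Up to a sign which depends only on orientation conventions,
$$Z_2(K)-Z_2(K_Y)-Z_2(K_{Y'})+Z_2(K_{Y\cup Y'})$$
is the sum of all the ways of gluing the six legs in pairs, each new edge being labelled by the equivariant linking number of the two lifted leaves.
\end{theorem}

\section{Contraction of two tripods}\label{seccongruence}

Fix an Alexander polynomial $\Delta$. Let $\Gamma_0$ be the group of order 4 acting on $\Q[x^{\pm1},y^{\pm1}]$ by exchanging $x$ and $y$ and by inverting both. Let $E$ be its ring of invariants, and let $E_\Z\subset E$ consist of the polynomials with integer coefficients. For $h\in E$, set $h^\sharp(t)=h(t,t)$, $h^\flat(t)=h(t,t^{-1})$ and
$$[h]=\Delta(t_3)\,h(t_1,t_2)+\Delta(t_1)\,h(t_2,t_3)+\Delta(t_2)\,h(t_3,t_1)\in S^\Gamma.$$
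Both $h^\sharp$ and $h^\flat$ are polynomials in $s$, and
\begin{equation}\label{eqrestr}
[h]^\sharp=\Delta(t^2)\,h^\sharp+2\Delta\,h(t,t^{-2}),\qquad [h]^\flat=h^\flat+2\Delta\,h(t,1).
\end{equation}

Consider a tripod with legs $1,2,3$, in this cyclic order, and a tripod with legs $1',2',3'$, with the cyclic order $(3',2',1')$. Joining $a$ to $a'$ for $a=1,2,3$ gives the planar theta graph. A \emph{linking system} is a family $f=(f_{pq})$ of elements of $\frac1\Delta\Qt$, indexed by the pairs of distinct legs, such that $f_{qp}=\overline{f_{pq}}$. Let $\langle f\rangle$ be the sum of the fifteen graphs obtained by pairing the legs, where the edge going from $p$ to $q$ is labelled by $f_{pq}$. Set
$$\Theta(f)=\Delta(t_1)\Delta(t_2)\Delta(t_3)\,w(\langle f\rangle).$$

In the following sums, $a,b,c$ run over $1,2,3$, the indices $a',b',c'$ run independently over $1',2',3'$, and $\epsilon$ is the alternating symbol. Define
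\begin{align*}
T&=\sum\epsilon_{abc}\,\epsilon_{a'b'c'}\,f_{aa'}(t_1)\,f_{bb'}(t_2)\,f_{cc'}(t_3),\\
u_c&=\sum_{a,b}\epsilon_{abc}f_{ab},\qquad u_{c'}=\sum_{a',b'}\epsilon_{a'b'c'}f_{a'b'},\\
U(x,y)&=\sum_{c,c'}f_{cc'}(1)\,u_c(x)\,u_{c'}(y),\\
h_f&=\Delta(x)\Delta(y)\big(U(x,y)+U(y,x)\big).
\end{align*}
The function $T$ is symmetric in $t_1,t_2,t_3$. The $u_c$ and $u_{c'}$ change sign under $t\mapsto t^{-1}$. Hence $h_f\in E$.

\begin{lemma}\label{lemmaformula}
We have $\Theta(f)=\Delta(t_1)\Delta(t_2)\Delta(t_3)\,(T+\overline T)+[h_f]$.
\end{lemma}

\begin{proof}
Six pairings join the two tripods by three edges. By AS and \eqref{eqtheta}, they contribute $T+\overline T$ to $w(\langle f\rangle)$.

The nine other pairings give two loops joined by a bridge. Consider the one whose bridge joins $3$ to $3'$; the others are obtained by cyclic relabelling. Draw the first tripod below the second one, with the legs $1,2,3$ and $1',2',3'$ placed from right to left. The loop going from $1$ to $2$ runs counterclockwise, and the loop going from $1'$ to $2'$ runs clockwise. All four thickenings have three boundary components, one for each loop and an outer one. Number them by $j$, $k$ and $i$ respectively. The bridge has the component $i$ on both sides, and reversing a vertex exchanges the two sides of its loop. So the sum over the four thickenings is
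$$f_{33'}(1)\,u_3(x_j/x_i)\,u_{3'}(x_i/x_k).$$
The pair $(x_j/x_i,\,x_i/x_k)$ equals $(t_k,t_j)$ or $(t_k^{-1},t_j^{-1})$. In both cases, the value is $f_{33'}(1)\,u_3(t_k)\,u_{3'}(t_j)$. Altogether, the nine pairings contribute $\sum_{j\neq k}U(t_k,t_j)$.
\end{proof}

We say that $f$ has \emph{rank one modulo $\Delta$} if
$$\Delta\cdot(f_{pq}f_{rv}-f_{pv}f_{rq})\in\Qt$$
for any four distinct legs $p,q,r,v$.

\begin{proposition}\label{proprankone}
If $f$ has rank one modulo $\Delta$, then
$$\Theta(f)^\sharp\equiv\Delta(t^2)\,h_f^\sharp\qquad\textrm{and}\qquad\Theta(f)^\flat\equiv-2\,h_f^\sharp.$$
\end{proposition}

\begin{proof}
The function $T(t,t,t^{-2})$ is an integral combination of products
$$\big(f_{aa'}f_{bb'}-f_{ab'}f_{ba'}\big)(t)\cdot f_{cc'}(t^{-2}).$$
Hence $\Delta(t)^2\Delta(t^2)\,T(t,t,t^{-2})\equiv0$, and likewise for $\overline T$. The first congruence follows from Lemma \ref{lemmaformula} and \eqref{eqrestr}.

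Next, we have $f_{bb'}(t^{-1})=f_{b'b}(t)$ and $\Delta^2f_{aa'}f_{b'b}\equiv\Delta^2f_{ab}f_{b'a'}$. Therefore
$$\Delta^2\,T(t,t^{-1},1)\equiv\Delta^2\sum\epsilon_{abc}\,\epsilon_{a'b'c'}\,f_{ab}(t)\,f_{b'a'}(t)\,f_{cc'}(1)=-\Delta^2\,U(t,t)=-\tfrac12h_f^\sharp.$$
Since $T$ is symmetric, $\overline T$ takes the same value at $(t,t^{-1},1)$. Finally, $[h_f]^\flat\equiv h_f^\flat=-h_f^\sharp$. Add the three terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcong}]
Set $\Delta=\Delta_K$ and take a diagram $D$ which appears in $\frac12R_1\sqcup R_1+R_2$. Cut each edge of $D$ whose two ends are trivalent, loops included. Give the two resulting legs two new colors, and add the block $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ to $G$ on these colors. We get two tripods and a matrix $G'$. Each new leg can only be glued to its partner, so the sum of the gluings is unchanged. This sum is $\pm\langle f\rangle$, where the $f_{pq}$ are the off-diagonal entries of a matrix $B\,G'\,{}^t\overline B$. Here $B$ has entries in $\Qt$ and records the colors and the labels of the six legs.

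The matrix $G'$ is the inverse of a matrix over $\Zt$ of determinant $\pm\Delta$. By Jacobi's formula for the minors of an inverse, all the minors of $G'$ lie in $\frac1\Delta\Zt$. By the Cauchy--Binet formula, $f$ is a linking system of rank one modulo $\Delta$. Proposition \ref{proprankone} gives $2\,\Theta(f)^\sharp+\Delta(t^2)\,\Theta(f)^\flat\equiv0$, and $\Theta_K$ is a linear combination of such $\Theta(f)$.
\end{proof}

\section{Linking systems and Y--graphs}\label{secclaspers}

Let $K$ be a $\Delta$--principal knot, and let $\gamma$ be the generator of its Alexander module. A linking system $f$ is \emph{admissible} if there are $P_p\in\Zt$, one for each leg $p$, such that
$$f_{pq}-\frac{P_p\overline{P_q}}{\Delta}\in\Zt\qquad\textrm{for all }p\neq q.$$
A leg $p$ is \emph{special} if $f_{pq}(1)=0$ for all $q\neq p$. The system is \emph{clasped} if $P_3=P_{3'}=0$, $f_{33'}=1$, and $f_{3q}=f_{3'q}=0$ for $q\neq3,3'$.

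\begin{lemma}\label{lemmageom}
Let $f$ be admissible. There are disjoint null Y--graphs $Y$ and $Y'$, with leaves $1,2,3$ and $1',2',3'$, whose lifted leaves have equivariant linking numbers $f_{pq}$. They can be chosen with the following properties.
\begin{itemize}
\item The leaves given by the special legs are 0--framed and bound disjoint disks in $S^3$ whose interiors miss $Y\cup Y'$. These disks may meet $K$.
\item If $f$ is clasped, the leaves $3$ and $3'$ form a 0--framed Hopf link in a small ball disjoint from $K$ and from the other leaves.
\end{itemize}
\end{lemma}

\begin{proof}
Start with two Y--graphs in a ball disjoint from $K$, lifted in one lift of this ball. Take small trivial 0--framed leaves, except in the clasped case, where $3$ and $3'$ form a small Hopf link and are not modified afterwards. We replace the other leaves one at a time, the special ones last.

Consider the leaf $p$. Let $X$ be the complement of $K$ and of the rest of the two graphs. A based loop $g$ in $X$ which has linking number zero with $K$ lifts to a loop in the infinite cyclic covering. It thus has a class in the Alexander module, and an equivariant linking number with each other leaf. Any class can be obtained. Modulo $\Zt$, the linking numbers are given by the Blanchfield form. Multiplying $g$ by a conjugate of a meridian of the leaf $q$ adds any chosen monomial $\pm t^k$ to the linking number with $q$, and changes none of the other data. So we can prescribe the class and the linking numbers freely, subject to compatibility with the Blanchfield form.

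We want the class $P_p\gamma$, the linking number $f_{pq}$ with each leaf $q$ already treated, and $0$ with the remaining leaves. If $p$ is not special, replace the leaf by an embedded loop with these data.

Assume that $p$ is special. Since $\Delta(1)=1$, multiplication by $t-1$ is invertible on the Alexander module and on $\frac1\Delta\Zt/\Zt$. Moreover, $f_{pq}/(t-1)\in\frac1\Delta\Zt$. Hence the required data, divided by $t-1$, are still compatible, and they are the data of a loop $g$. Let $m$ be a based meridian of $K$ which acts as $t$. Then $m\cdot gm^{-1}g^{-1}$ has the required data. It is a product of two conjugates of meridians of $K$, so we obtain it by pushing two fingers of the small leaf across $K$. This is an isotopy of $Y\cup Y'$ in $S^3$, which proves the first property.
\end{proof}

\begin{proposition}\label{propsurgery}
Let $f$ be an admissible linking system.
\begin{enumerate}
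\item If the legs $1$ and $1'$ are special, then $\Theta(f)$ is a sum of two differences of 2--loop polynomials of $\Delta$--principal knots.
\item If $f$ is clasped and has a special leg, then $\Theta_K+\Theta(f)$ and $\Theta_K-\Theta(f)$ are 2--loop polynomials of $\Delta$--principal knots.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $Y$ and $Y'$ as in Lemma \ref{lemmageom}. Surgery on a Y--graph is trivial if a 0--framed leaf bounds a disk whose interior misses the graph, and the corresponding homeomorphism is supported near the graph and the disk \cite[Lemma 2.2]{GGP}.

In the first case, the surgeries on $Y$, $Y'$ and $Y\cup Y'$ therefore all give $S^3$. The resulting knots are $\Delta$--principal, and we apply Theorem \ref{thsplit}.

In the second case, the leaf $3$ bounds a disk whose interior misses $K\cup Y$, so $K_Y=K$. Likewise, $K_{Y'}=K$. In $S^3$, the special leaf allows us to discard one of the graphs, and then the other one has a trivial leaf. Thus $K_{Y\cup Y'}$ is a $\Delta$--principal knot in $S^3$. By Theorem \ref{thsplit}, its 2--loop polynomial is $\Theta_K\pm\Theta(f)$. Exchanging the indices $1'$ and $2'$ in $f$ gives the other sign.
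\end{proof}

\section{Proof of the converse statements}\label{secconverse}

\subsection{Clasped systems}

If $f$ is clasped, Lemma \ref{lemmaformula} gives $\Theta(f)=[H_f]$, where
\begin{align*}
H_f&=\Delta(x)\Delta(y)\big(M+\overline M+u_3(x)u_{3'}(y)+u_3(y)u_{3'}(x)\big),\\
M&=f_{11'}(x)f_{22'}(y)+f_{22'}(x)f_{11'}(y)-f_{12'}(x)f_{21'}(y)-f_{21'}(x)f_{12'}(y).
\end{align*}
Let $\Hh\subset E_\Z$ be the group generated by the $H_f$, for the admissible clasped systems $f$ with a special leg. Its elements vanish at $(1,1)$. Repeated use of Proposition \ref{propsurgery} gives the following.

\begin{corollary}\label{corH}
If $K$ is $\Delta$--principal and $h\in\Hh$, then $\Theta_K+[h]$ is the 2--loop polynomial of a $\Delta$--principal knot.
\end{corollary}

Let $J$ be the ideal $(\Delta(x),\Delta(y))$ of $\Z[x^{\pm1},y^{\pm1}]$, and let $\Tr$ denote the sum over $\Gamma_0$. Set $\delta=(x-y)^2/xy\in E_\Z$. We have $\delta^\sharp=0$ and $\delta^\flat=d^2$.

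\begin{lemma}\label{lemmagen}
The group $\Hh$ contains:
\begin{enumerate}
\item the elements of $\Tr(J)$ which vanish at $(1,1)$,
\item the polynomial $H(k)=2\delta k-d(x)d(y)\big(k^\flat(x)+k^\flat(y)\big)$, for every $k\in E_\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A,B\in\Zt$. Consider the clasped system with $f_{11'}=A$, $f_{22'}=B/\Delta$, and no other non-zero entry between the legs $1,2,1',2'$ apart from their conjugates. It is admissible, with $P_1=P_{1'}=0$, $P_2=B$ and $P_{2'}=1$. We find
$$H_f=\Tr\big(\Delta(x)A(x)B(y)\big).$$
This system has a special leg if $A(1)=0$ or $B(1)=0$. Hence every element of $\Tr(J)$ is the sum of an element of $\Hh$ and an integral multiple of $\Tr(\Delta(x))$. The latter takes the value $4$ at $(1,1)$. This proves the first point.

Now consider the clasped system with $f_{pq}=P_p\overline{P_q}/\Delta$ on the legs $1,2,1',2'$, where
$$P_1=t^i-t^j,\qquad P_2=t^j,\qquad P_{1'}=t^{-1},\qquad P_{2'}=1.$$
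The leg $1$ is special. Set $F=x^iy^j-x^jy^i$. Then
$$\Delta(x)\Delta(y)M=(x-y)F,\qquad\Delta u_3=F(t,t^{-1}),\qquad\Delta u_{3'}=-d.$$
So $\Hh$ contains
$$(x-y)F+\overline{(x-y)F}-F(x,x^{-1})\,d(y)-F(y,y^{-1})\,d(x).$$
By additivity, this holds for every antisymmetric $F\in\Z[x^{\pm1},y^{\pm1}]$. Take $F=(x-y)k/xy$.
\end{proof}

\begin{proposition}\label{propkey}
Let $h\in E_\Z$ satisfy $h(1,1)=0$ and $2h^\sharp+h^\flat\equiv0$. Then $16\,\Delta(-1)\,h\in\Hh$.
\end{proposition}

\begin{proof}
Since $\Delta$ is primitive, divisibility by $\Delta$ has the same meaning over $\Z$ and over $\Q$. Set $n=\Delta(-1)$, which is odd. As a polynomial in $s$, $\Delta$ equals $1$ at $s=2$ and $n$ at $s=-2$. Since $d^2=(s-2)(s+2)$, there is $e\in\Z[s]$ with $e\,d^2\equiv n$. Set $g=e\,h^\sharp\in\Z[s]$. Then $n\,h^\sharp-d^2g=\Delta\rho$ for some $\rho\in\Z[s]$. The polynomial
$$h_1=2n\,h-d(x)d(y)\big(g(x)+g(y)\big)-(\Delta\rho)(x)-(\Delta\rho)(y)$$
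belongs to $E_\Z$ and vanishes for $x=y$. Being symmetric, it is divisible by $(x-y)^2$. So $h_1=\delta k$ with $k\in E_\Z$.

Put $(x,y)=(t,t^{-1})$ and use the hypothesis:
$$d^2k^\flat\equiv2n\,h^\flat+2d^2g\equiv-4n\,h^\sharp+2d^2g\equiv-2d^2g.$$
As $d$ is invertible modulo $\Delta$ in $\Qt$, we get $k^\flat\equiv-2g$. Therefore, modulo $J$,
$$H(k)=2h_1+2\,d(x)d(y)\big(g(x)+g(y)\big)=4n\,h.$$
Thus $j=4n\,h-H(k)$ lies in $J\cap E_\Z$ and vanishes at $(1,1)$. We have $16n\,h=4H(k)+\Tr(j)$, and Lemma \ref{lemmagen} concludes.
\end{proof}

\subsection{The non-resonant case}

\begin{proof}[Proof of Theorem \ref{threal}]
Write $\nu P=\sum_i\Delta(t_i)A_i$ with $A_i\in S_\Z$, and sum over $\Gamma$. Permuting the variables in each term, we see that $12\,\nu P$ is the sum over $\Gamma$ of $\Delta(t_3)A(t_1,t_2)$, for some $A\in\Z[x^{\pm1},y^{\pm1}]$. In other words, $12\,\nu P=[h]$ with $h=\Tr(A)\in E_\Z$.

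The equality $P(1,1,1)=0$ gives $h(1,1)=0$. By \eqref{eqrestr}, the congruence satisfied by $P$ reads
$$\Delta(t^2)\,(2h^\sharp+h^\flat)\equiv0.$$
A common root $\alpha$ of $\Delta(t)$ and $\Delta(t^2)$ would give a resonance $(\alpha,\alpha,\alpha^{-2})$. Hence $2h^\sharp+h^\flat\equiv0$. By Proposition \ref{propkey}, we have $16\,|\Delta(-1)|\,h\in\Hh$. Apply Corollary \ref{corH}.
\end{proof}

\subsection{The general case}

Here $\Delta$ is arbitrary. Set $v=\prod_{i<j}(t_i-t_j)\in S$. We have $\overline v=-v$, so $v^2\in S^\Gamma$.

\begin{lemma}\label{lemmadec}
Every $P\in\V_\Delta$ can be written as $P=v^2k+[h]$, with $k\in S^\Gamma$, $h\in E$ and $2h^\sharp+P^\flat\equiv0$.
\end{lemma}

\begin{proof}
We construct $h$ as a sum $h_1+h_2+h_3$. Set $h_1=-\frac14\big(P^\flat(x)+P^\flat(y)\big)$. Then $2h_1^\sharp=-P^\flat$. By \eqref{eqrestr} and the definition of $\V_\Delta$, we have $(P-[h_1])^\sharp\equiv0$.

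Let $\omega=e^{2i\pi/3}$. The integer $\Delta(\omega)$ is congruent to $\Delta(1)=1$ modulo 3, so it is not zero. The invariant $\sum_i(t_i+t_i^{-1})$ takes the values $6$ and $-3$ at $(1,1,1)$ and $(\omega,\omega,\omega)$, and all the elements of $S^\Gamma$ take rational values at these points. Hence there is $k_0\in S^\Gamma$ such that
$$Q=P-[h_1]-\Delta(t_1)\Delta(t_2)\Delta(t_3)\,k_0$$
vanishes at both points. The last product is $[h_2]$, where
$$h_2=\tfrac13\,\Delta(x)\Delta(y)\,k_0\big(x,y,(xy)^{-1}\big).$$
Note that $h_2^\sharp\equiv0$.

The polynomial $Q^\sharp\in\Q[s]$ is divisible by $\Delta$ and by $s-2$. The point $(\omega,\omega,\omega)$ is fixed by the permutations of the variables, which fix no non-zero cotangent vector there. So $Q$ vanishes to order two at this point. Since $s$ is a local coordinate near $t=\omega$, it follows that $(s+1)^2$ divides $Q^\sharp$. Now $(s-2)(s+1)^2=t^3-2+t^{-3}$ is prime to $\Delta$. Thus
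$$Q^\sharp=2\,\Delta\cdot(t^3-2+t^{-3})\,\mu(s)$$
for some polynomial $\mu$. Set $h_3=\delta\cdot\mu\big(xy+(xy)^{-1}\big)$. Then $h_3^\sharp=0$, and $[h_3]^\sharp=Q^\sharp$ by \eqref{eqrestr}.

The symmetric polynomial $P-[h]=Q-[h_3]$ vanishes for $t_1=t_2$. Hence it is divisible by $v$. The quotient is antisymmetric, so it is again divisible by $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thspan}]
Let $\mathcal D$ be the vector space spanned by the differences in the statement. By Theorem \ref{thcong}, we have $\mathcal D\subset\V_\Delta$. Take $P\in\V_\Delta$ and write $P=v^2k+[h]$ as in Lemma \ref{lemmadec}.

Consider the admissible system $f_{pq}=P_p\overline{P_q}/\Delta$, where
$$(P_1,P_2,P_3)=(t^i-t^j,\ t^j,\ t^l),\qquad(\overline{P_{1'}},\overline{P_{2'}},\overline{P_{3'}})=(t^2-t,\ t,\ 1).$$
The legs $1$ and $1'$ are special, so $\Theta(f)\in\mathcal D$ by Proposition \ref{propsurgery}. Let $F$ be the determinant of the matrix $(P_a(t_b))$, that is, the antisymmetrization of $t_1^it_2^jt_3^l$. The corresponding determinant for the second tripod is $v$. Lemma \ref{lemmaformula} gives
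$$\Theta(f)=Fv+\overline{Fv}+[h_f].$$
Moreover, $f$ has rank one modulo $\Delta$. Hence $2h_f^\sharp+\Theta(f)^\flat\equiv0$ by Proposition \ref{proprankone}.

The determinants $F$ span the antisymmetric elements of $S$, and $\frac12vk$ is such an element. A rational combination of the above $\Theta(f)$ therefore gives $R\in\mathcal D$ and $h_0\in E$ with
$$R=v^2k+[h_0]\qquad\textrm{and}\qquad2h_0^\sharp+R^\flat\equiv0.$$
Set $h'=h-h_0$, so that $P-R=[h']$. Since $P$ and $R$ vanish at $(1,1,1)$, we have $h'(1,1)=0$. By \eqref{eqrestr},
$$2(h')^\sharp+(h')^\flat\equiv-P^\flat+R^\flat+(P-R)^\flat=0.$$
By Proposition \ref{propkey}, a non-zero multiple of $h'$ belongs to $\Hh$. Corollary \ref{corH} then gives $[h']\in\mathcal D$. Hence $P\in\mathcal D$.
\end{proof}

\section{The sign condition}\label{secsign}

\begin{proof}[Proof of Theorem \ref{thsign}]
We use the notation of Theorem \ref{thgauss} and set $\Delta=\Delta_K$. Up to sign, $\Delta G$ is the adjugate of $W$. Let $\alpha$ be a root of $\Delta$ of modulus one. The complex matrix $(\Delta G)(\alpha)$ is hermitian of rank at most one. So it equals $\eps(\alpha)\,\xi_\alpha\xi_\alpha^*$ for some sign $\eps(\alpha)$ and some column vector $\xi_\alpha$, which may be zero. The matrix at $\alpha^{-1}$ is the complex conjugate one, so we can take $\eps(\alpha^{-1})=\eps(\alpha)$.

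Evaluate $\Theta_K$ at a triple $(\alpha_1,\alpha_2,\alpha_3)$ of such roots with product $1$. A graph with a bridge contributes a term $[h]$, which vanishes at this point. So does a theta graph with a polynomial label. The only remaining terms come from two tripods of $R_1$ joined by three edges.

Let $\tau$ be a tripod of $R_1$, with coefficient $c_\tau\in\Q$, whose leg $a$ has the color $i_a$ and the label $A_a$ when oriented away from the vertex. Set
$$F_\tau=\det\Big(A_a(\alpha_b)\,(\xi_{\alpha_b})_{i_a}\Big)_{1\leq a,b\leq3}.$$
For two tripods $\tau$ and $\tau'$, the value of $\Delta(t_1)\Delta(t_2)\Delta(t_3)\,T$ at our point is $\eps(\alpha_1)\eps(\alpha_2)\eps(\alpha_3)$ times the product of $F_\tau$ and the complex conjugate of $F_{\tau'}$. The term $\overline T$ gives the complex conjugate value. The convention of Section \ref{seccongruence} reverses the cyclic order of the second tripod, which adds a factor $-1$. Summing over $\tau$ and $\tau'$, we obtain
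$$\Theta_K(\alpha_1,\alpha_2,\alpha_3)=-\,\eps(\alpha_1)\eps(\alpha_2)\eps(\alpha_3)\,\Big|\sum_\tau c_\tau F_\tau\Big|^2.$$
Replace each $\eps(\alpha)$ by its opposite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corfail}]
We have $\Delta(1)=1$, because $35$ is not a prime power. Set $\zeta=e^{2i\pi/35}$ and consider the four points
$$(\zeta,\zeta^2,\zeta^{-3}),\quad(\zeta,\zeta^{11},\zeta^{-12}),\quad(\zeta^3,\zeta^9,\zeta^{-12}),\quad(\zeta^2,\zeta^9,\zeta^{-11}).$$
Their coordinates are roots of $\Delta$. Up to inversion, each root which appears does so exactly twice. By Theorem \ref{thsign}, for any knot with Alexander polynomial $\Delta$, the product of the values of the 2--loop polynomial at these points is non-negative.

For $k\in S^\Gamma$, set $P=k\,v^2\prod_i(t_i-2+t_i^{-1})$. Then $P^\sharp=P^\flat=0$, so $P\in\V_\Delta$. The factor multiplying $k$ does not vanish at the four points. These points lie in distinct orbits of $\Gamma$, so an invariant with real coefficients can take any four real values there. By approximation and scaling, we find $k\in S^\Gamma\cap S_\Z$ such that the product of the four values of $P$ is negative. For large integers $m$, the same is true of $\Theta_K+N(mP)$. This polynomial is therefore not the 2--loop polynomial of a knot with Alexander polynomial $\Delta$.
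\end{proof}

\begin{thebibliography}{Mou19}

\bibitem[AM19]{AM}
B.~Audoux and D.~Moussard, Toward universality in degree 2 of the Kricker lift of the Kontsevich integral and the Lescop equivariant invariant, \emph{Internat. J. Math.} \textbf{30} (2019), arXiv:1710.09730.

\bibitem[BV25]{BV}
D.~Bar-Natan and R.~van der Veen, A fast, strong, topologically meaningful and fun knot invariant, preprint, 2025.

\bibitem[BF15]{BF}
M.~Borodzik and S.~Friedl, The unknotting number and classical invariants, I, \emph{Algebr. Geom. Topol.} \textbf{15} (2015), 85--135.

\bibitem[GGP01]{GGP}
S.~Garoufalidis, M.~Goussarov and M.~Polyak, Calculus of clovers and finite type invariants of 3--manifolds, \emph{Geom. Topol.} \textbf{5} (2001), 75--108.

\bibitem[GK04]{GK}
S.~Garoufalidis and A.~Kricker, A rational noncommutative invariant of boundary links, \emph{Geom. Topol.} \textbf{8} (2004), 115--204.

\bibitem[GR04]{GR}
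S.~Garoufalidis and L.~Rozansky, The loop expansion of the Kontsevich integral, the null-move and $S$--equivalence, \emph{Topology} \textbf{43} (2004), 1183--1210.

\bibitem[Kon79]{Kon}
H.~Kondo, Knots of unknotting number 1 and their Alexander polynomials, \emph{Osaka J. Math.} \textbf{16} (1979), 551--559.

\bibitem[Kri00]{Kri}
A.~Kricker, The lines of the Kontsevich integral and Rozansky's rationality conjecture, arXiv:math/0005284.

\bibitem[Mou15]{Mou1}
D.~Moussard, Rational Blanchfield forms, S--equivalence, and null LP--surgeries, \emph{Bull. Soc. Math. France} \textbf{143} (2015), 403--431.

\bibitem[Mou19]{Mou2}
D.~Moussard, Finite type invariants of knots in homology 3--spheres with respect to null LP--surgeries, \emph{Geom. Topol.} \textbf{23} (2019), 2005--2050.

\bibitem[Oht02]{Oht1}
T.~Ohtsuki (ed.), Problems on invariants of knots and 3--manifolds, \emph{Geom. Topol. Monogr.} \textbf{4} (2002), 377--572.

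\bibitem[Oht07]{Oht2}
T.~Ohtsuki,  On the 2--loop polynomial of knots, \emph{Geom. Topol.} \textbf{11} (2007), 1357--1475.

\bibitem[Roz01]{Roz}
L.~Rozansky, A rationality conjecture about Kontsevich integral of knots and its implications to the structure of the colored Jones polynomial, arXiv:math/0106097.

\bibitem[Sak77]{Sak}
T.~Sakai, A remark on the Alexander polynomials of knots, \emph{Math. Sem. Notes Kobe Univ.} \textbf{5} (1977), 451--456.

\bibitem[Sei35]{Sei}
H.~Seifert, \"Uber das Geschlecht von Knoten, \emph{Math. Ann.} \textbf{110} (1935), 571--592.

\bibitem[Yam24]{Yam}
K.~Yamaguchi, On the $n$--loop Kontsevich invariant of knots having the same Alexander polynomial, arXiv:2410.20458.

\end{thebibliography}
\end{document}
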